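# Vibration problem for viscous fluids and elastic structures: spectral approximation uniform in the viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the vibration problem for compressible Stokes fluids with no-slip conditions, contained in a rigid or elastic polyhedral vessel. We discretize it with MINI elements enriched by functions of the distance to the walls. The method is proved to be free of spurious vibration modes uniformly in the viscosity. We justify Kirchhoff's square-root law for the decay rates in the presence of corners and interfaces. Finally, we prove error estimates that need no relation between the mesh size and the viscosity. In particular, the decay rates are computed with a relative error that tends to zero uniformly, whether or not the mesh resolves the boundary layers.

## 1. Introduction

This paper concerns the computation of the frequencies and decay rates of a slightly viscous compressible fluid, alone or coupled with an elastic structure. The decay rates determine the height of the resonance peaks. They are usually far smaller than the error made in the frequencies, so they require an analysis of their own.

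For inviscid fluids, methods without spurious modes are well established [3]. Lepe, Meddahi, Mora and Rodríguez [12] treated a dissipative fluid, as a first step towards viscous fluid–structure systems. They identified the compressible Stokes equations as the natural model and described the obstacle to using it. Displacement elements suited to these equations pollute the spectrum when the viscosity vanishes, and those that do not pollute it are unsuitable for the viscous term. They therefore analyzed an irrotational model.

There is a second obstacle. If the viscosity is of order $\delta^2$, the irrotational model gives decay rates of order $\delta^2$, and so does any fixed conforming finite element space. The true rates are of order $\delta$, because energy is lost in layers of thickness $\delta$ along the walls. This goes back to Kirchhoff [11]. On smooth domains, the layers were constructed rigorously by Desjardins, Grenier, Lions and Masmoudi [5] and, for the source problem, by Schmidt, Thöns-Zueva and Joly [16]. They can be replaced by wall impedances [2, 17], at the price of a modeling error that mesh refinement does not remove.

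We address both obstacles for the full Stokes model, with several fluids and an elastic solid. We prove three results.

1. The discrete non-real spectrum converges, with the right multiplicities, uniformly for $0<\delta\le1$ (Theorem 4.1).
2. Kirchhoff's law holds on Lipschitz polyhedra, with contributions from rigid walls, elastic walls and interfaces between fluids (Theorem 3.2).
3. For all small $\delta$ and $h$, with constants independent of both, the errors are $O(h^r)$ for the eigenspaces and $O(h^{2r})$ for the eigenvalues. The *relative* error in the decay rates is $O(h^r|\log h|)$ (Theorem 4.2).

Here $r>0$ is an elliptic regularity exponent, and multiple eigenvalues are averaged, as in [12]. The last two results use a regularity condition, (R1) below, which always holds for one fluid, with or without a solid. The relative estimate requires that the inviscid mode slips somewhere; see Remark 3.1. We know of no earlier method for which such a uniform estimate has been proved.

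Several ingredients are borrowed. Keeping the pressure as an unknown is a known remedy for spurious modes of inviscid fluids [6, 20]. The uniform inf-sup condition is due to Mardal, Schöberl and Winther [13]. The enrichment is of partition of unity type [14], with polynomial layer profiles as in [18]. Olto, Bériot, Le Bras and Denayer [15] proposed a wall enrichment for these equations and assessed it by simulations. One step of Lemma 3.3 adapts Kato's corrector [10]. We do not treat heat conduction or real (non-oscillatory) eigenvalues, and we assume exact integration.

Section 2 introduces the problem. Section 3 studies its spectrum and proves the damping law. Section 4 analyzes the method. Section 5 gives the matrix form and an example in closed form.

Function spaces are complex, and we use the same symbols for scalar and vector spaces. We write $\|\cdot\|_{t,G}$ for the norm of $H^t(G)$, and $(\cdot,\cdot)_G$ for the product of $L^2(G)$. We omit $G$ when it is the fluid region. The constant $C$ never depends on $\delta$, $h$ or the enrichment degree $N$.

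## 2. The model problem

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be divided into a fluid region $\Omega_F$ and a possibly empty solid region $\Omega_S$. The region $\Omega_F$ is divided into $\Omega_1,\dots,\Omega_J$, one for each fluid. All these sets are bounded connected Lipschitz polygons or polyhedra. The boundary $\partial\Omega$ consists of a fixed part $\Gamma_D$ and a free part $\Gamma_N$, both closed unions of faces. We assume that $\Gamma_N\cap\overline\Omega_F=\emptyset$ and that the solid, if present, is fixed on at least one face.

The density $\rho>0$ is constant in each material. Each fluid has a constant bulk modulus $\kappa>0$ and viscous stress $\delta^2\mathsf M(\nabla u)$, where $0<\delta\le1$ and
$$\mathsf M(X):=\mu(X+X^{t})+\beta(\operatorname{tr}X)I .$$
Here $\mu>0$ and $\beta\ge-2\mu/d$ are constant in each fluid. The solid is homogeneous and isotropic, with positive definite elasticity tensor $\mathsf C$.

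For motions proportional to $e^{\lambda t}$, the velocity $u$, the pressure $p$ and the solid displacement $\xi$ satisfy
$$\begin{aligned}
\lambda\rho u-\delta^2\operatorname{div}\mathsf M(\nabla u)+\nabla p&=0,&\lambda p+\kappa\operatorname{div}u&=0&&\text{in each }\Omega_j,\\
\lambda\rho u-\operatorname{div}\mathsf C\varepsilon(\xi)&=0,&\lambda\xi-u&=0&&\text{in }\Omega_S .
\end{aligned}$$
Velocity and traction are continuous across all interfaces. The velocity vanishes on $\Gamma_D$ and the traction on $\Gamma_N$.

Let $\mathcal V:=\{v\in H^1(\Omega)^d:v|_{\Gamma_D}=0\}$ and $\mathcal S:=\mathcal V|_{\Omega_S}$. There is a linear extension $E:\mathcal S\to\mathcal V$ with
$$\|Ew\|_{t,\Omega}\le C\|w\|_{t,\Omega_S},\qquad \tfrac12<t<\tfrac32 .$$
To define it in $\Omega_F$, cut $w$ off away from $\overline\Omega_F$, extend it by zero outside $\Omega$, and apply Stein's extension from $\mathbb R^d\setminus\overline\Omega_F$. We write $Ev$ for $E(v|_{\Omega_S})$. Put
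$$a(\xi,\chi):=(\mathsf C\varepsilon(\xi),\varepsilon(\chi))_{\Omega_S},\qquad b(u,v):=(\mathsf M(\nabla u),\nabla v).$$
The form $a$ is elliptic on $\mathcal S$. The form $b$ is nonnegative, and it is elliptic on $H^1_0(\Omega_F)$. Writing $v=Ev+(v-Ev)$ gives
$$\|\nabla v\|_0^2\le C\big(b(v,v)+\|v\|_{1,\Omega_S}^2\big)\qquad\forall v\in\mathcal V.\tag{2.1}$$

We set $\mathcal X:=\mathcal V\times L^2(\Omega_F)\times\mathcal S$ and $\mathcal H:=L^2(\Omega)^d\times L^2(\Omega_F)\times\mathcal S$. For $z=(u,p,\xi)$ and $z'=(v,q,\chi)$, define
$$\begin{aligned}
(z,z')_{\mathcal H}&:=(\rho u,v)_\Omega+(p/\kappa,q)+a(\xi,\chi),\\
\mathcal B_\lambda(z,z')&:=\lambda(z,z')_{\mathcal H}+\delta^2b(u,v)-(p,\operatorname{div}v)+(\operatorname{div}u,q)+a(\xi,v)-a(u,\chi).
\end{aligned}$$

**Problem 1.** *Find $\lambda\in\mathbb C$ and $0\ne z\in\mathcal X$ such that $\mathcal B_\lambda(z,z')=0$ for all $z'\in\mathcal X$.*

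This is the eigenvalue problem for the operator $\mathcal A_\delta$ in $\mathcal H$ defined by $((\lambda-\mathcal A_\delta)z,z')_{\mathcal H}=\mathcal B_\lambda(z,z')$. It satisfies
$$\operatorname{Re}(\mathcal A_\delta z,z)_{\mathcal H}=-\delta^2b(u,u).\tag{2.2}$$

The inviscid operator $\mathcal A_0$ is defined by the same form with $\delta=0$. In that case the pressures lie in $H^1(\Omega_F)$, the velocities lie in $\{v\in L^2(\Omega)^d:v|_{\Omega_S}\in\mathcal S\}$, and $(\operatorname{div}v,q)$ means
$$(\operatorname{div}Ev,q)-(v-Ev,\nabla q).\tag{2.3}$$
The two meanings agree on $\mathcal V\times H^1(\Omega_F)$.

**Lemma 2.1.** *For $0\le\delta\le1$ and $\lambda\notin(-\infty,0]$, $\mathcal B_\lambda$ defines a Fredholm operator of index zero. The spectrum of $\mathcal A_\delta$ outside $(-\infty,0]$ consists of isolated eigenvalues of finite algebraic multiplicity. The operator $\mathcal A_0$ is skew-adjoint.*

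*Proof.* For $\delta>0$, eliminate $p$ and $\xi$. Up to a compact term, the remaining form is
$$\delta^2b(u,v)+\lambda^{-1}[(\kappa\operatorname{div}u,\operatorname{div}v)+a(u,v)].$$
By (2.1), it is elliptic after multiplication by a complex constant. For $\delta=0$, eliminate $\xi$ and the fluid velocity. The remaining form is a compact perturbation of $\lambda^{-1}[(\rho^{-1}\nabla p,\nabla q)+a(u,v)]$, for every $\lambda\neq0$. There are no eigenvalues with $\operatorname{Re}\lambda>0$, by (2.2), so the analytic Fredholm theorem applies. Finally, $\mathcal A_0$ is skew-symmetric and $\pm1$ belong to its resolvent set. ∎

We use the norms
$$\|v\|_{(\delta)}:=\|v\|_{0,\Omega}+\delta\|\nabla v\|_0+\|v\|_{1,\Omega_S},\qquad
\|q\|_{(\delta)}:=\inf_{q=q_1+q_2}\big(\|q_1\|_1+\delta^{-1}\|q_2\|_0\big),$$
and $\|z\|_{(\delta)}:=\|u\|_{(\delta)}+\|p\|_{(\delta)}+\|\xi\|_{1,\Omega_S}$. By (2.3), $\mathcal B_\lambda$ is bounded in this norm, uniformly in $\delta$ and for bounded $\lambda$. It is proved in [13] that
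$$\inf_{c\in\mathbb C}\|q-c\|_{(\delta)}\le C\sup_{v\in H^1_0(\Omega_F)}\frac{|(\operatorname{div}v,q)|}{\|v\|_{(\delta)}}\qquad\forall q\in L^2(\Omega_F).\tag{2.4}$$
The same reference proves (2.4), uniformly in $h$ and $\delta$, for the MINI velocity and pressure spaces.

Convergence rates require regularity. Let $\|\cdot\|_{t,\mathrm{br}}:=\sum_j\|\cdot\|_{t,\Omega_j}$. For $0\le t<\frac12$ this norm is equivalent to $\|\cdot\|_t$. We fix $r\in(0,\frac12)$, put $s:=r+\frac12$, and consider three properties.

- **(R1)** If $w\in H^1(\Omega_F)^d$, $\varphi\in H^1(\Omega_F)$ and $g:=\rho^{-1}\nabla\varphi-w\in H_0(\operatorname{div};\Omega_F)$, then $\|\nabla\varphi\|_{s,\mathrm{br}}\le C(\|w\|_1+\|\operatorname{div}g\|_0)$. If there is no solid, only $w=0$ is required.
- **(R2)** The map $(u,p)\mapsto\big(b(u,\cdot)-(p,\operatorname{div}\cdot),\ \operatorname{div}u+\int_{\Omega_F}p\big)$ is an isomorphism from $(H^{1+r}\cap H_0^1)\times H^r$ onto $H^{r-1}\times H^r$ on $\Omega_F$.
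- **(R3)** If $w\in\mathcal S$ and $|a(w,v)|\le\|v\|_{1-r,\Omega_S}$ for all $v\in\mathcal S$, then $\|w\|_{1+r,\Omega_S}\le C$.

**Remark 2.1.** Properties (R2) and (R3) always hold for small $r$. By Šneĭberg's theorem [19], an operator that is bounded on a complex interpolation scale and invertible at an interior point is invertible nearby. This gives (R2) from the case $r=0$. For (R3), see [8].

For one fluid, (R1) also holds for small $r$. Indeed, $H_0(\operatorname{div})\cap H(\operatorname{curl})\subset H^s$ for some $s>\frac12$ on every Lipschitz polygon or polyhedron [7], [1, Proposition 3.7]. For one fluid in a convex rigid cavity, every $r<\frac12$ is allowed [4, 7].

Thus the only assumption is (R1) for several fluids. It holds, by reflection in the side walls, for horizontal layers in a rigid rectangular cavity, which is the test configuration of [12].

## 3. Spectral Characterization

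We begin with a stability result that covers both the exact problem and its discretizations. It does not use (R1)–(R3).

Let $\delta_n\in(0,1]$ converge to $\delta_*\in[0,1]$. Let $\mathcal X_n=\mathcal V_n\times\mathcal Q_n\times\mathcal S_n$, with $\mathcal S_n=\mathcal V_n|_{\Omega_S}$, be either $\mathcal X$ or a finite-dimensional subspace of it. We call the sequence *admissible* if the following conditions hold.

- Every element of $\mathcal V\times H^1(\Omega_F)$ is an $H^1$ limit of elements of $\mathcal V_n\times\mathcal Q_n$, and $1\in\mathcal Q_n$.
- Inequality (2.4) holds uniformly for the pair $(\mathcal V_n\cap H^1_0(\Omega_F),\mathcal Q_n)$.
- There are uniformly bounded extensions $E_n:\mathcal S_n\to\mathcal V_n$ with $\|E_nw-Ew\|_0\le o(1)\|w\|_{1,\Omega_S}$.

The choice $\mathcal X_n=\mathcal X$ is admissible. We denote by $\mathcal A^n$ the operator defined by $\mathcal B_\lambda$ on $\mathcal X_n$ with $\delta=\delta_n$.

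**Lemma 3.1.** *Let the sequence be admissible and let $\lambda_n\to\lambda\notin\mathbb R$. Let $W$ be a bounded finite-rank operator in $\mathcal H$ such that $\lambda$ is not an eigenvalue of $\mathcal A_{\delta_*}-W$. Then, for large $n$,*
$$\|z\|_{(\delta_n)}\le C\sup_{z'\in\mathcal X_n}\frac{|\mathcal B_{\lambda_n}(z,z')+(Wz,z')_{\mathcal H}|}{\|z'\|_{(\delta_n)}}\qquad\forall z\in\mathcal X_n.\tag{3.1}$$
*For $f\in\mathcal H$, the solutions $z_n\in\mathcal X_n$ of $\mathcal B_{\lambda_n}(z_n,\cdot)+(Wz_n,\cdot)_{\mathcal H}=(f,\cdot)_{\mathcal H}$ converge weakly in $\mathcal H$ to $(\lambda-\mathcal A_{\delta_*}+W)^{-1}f$.*

*Proof.* Suppose that $\|z_n\|_{(\delta_n)}$ is bounded. A subsequence converges weakly in $\mathcal H$ to some $z=(u,p,\xi)$, and the solid velocities converge weakly in $\mathcal S$. If $\delta_*>0$, then $u_n\to u$ weakly in $\mathcal V$ and strongly in $L^2(\Omega)$. If $\delta_*=0$, the definition of the pressure norm shows that $p\in H^1(\Omega_F)$ and that $p_n\to p$ strongly in $L^2(\Omega_F)$.

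In both cases we can pass to the limit in $\mathcal B_{\lambda_n}(z_n,z_n')$ when $z_n'$ converges in $\mathcal V\times H^1(\Omega_F)\times\mathcal S$. For $\delta_*=0$ we use (2.3) and $\delta_n^2|b(u_n,v_n)|\le C\delta_n$. Such test functions are dense in the test space of the limit problem. Hence the last assertion follows from (3.1) and Lemma 2.1.

If (3.1) fails, there are $z_n$ of unit norm for which the supremum tends to zero. Their weak limit solves the homogeneous limit problem, so it is zero, and $Wz_n\to0$. Testing with $(0,0,\chi)$ gives $\lambda_n\xi_n-u_n|_{\Omega_S}\to0$ in $\mathcal S$. Adding the equation tested with $(u_n,0,0)$ to the conjugate of the equation tested with $(0,p_n,\xi_n)$ gives
$$\lambda_n(\rho u_n,u_n)_\Omega+\delta_n^2b(u_n,u_n)+\bar\lambda_n\big[(p_n/\kappa,p_n)+a(\xi_n,\xi_n)\big]\to0.\tag{3.2}$$

If $\delta_*>0$, the first term tends to zero. If $\delta_*=0$, then $p_n\to0$ in $L^2$, and $E_nu_n$ is bounded in $H^1$ and tends to zero in $L^2$. Testing with $(E_nu_n,0,0)$ yields $a(\xi_n,u_n)\to0$, so the bracket in (3.2) tends to zero.

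In either case, the imaginary and real parts of (3.2) show that all three terms tend to zero. Then $\|u_n\|_{(\delta_n)}\to0$ by (2.1), and $\|p_n\|_{(\delta_n)}\to0$ by the inf-sup condition. This is a contradiction. ∎

**Theorem 3.1.** *Let the sequence be admissible.*

*(i) Let $D$ be an open disc with $\overline D\cap\mathbb R=\emptyset$ and no eigenvalue of $\mathcal A_{\delta_*}$ on $\partial D$. For large $n$, the operators $\mathcal A^n$ and $\mathcal A_{\delta_*}$ have the same number of eigenvalues in $D$, counted with algebraic multiplicity.*

*(ii) If $\delta_*=0$, any finite limit of non-real eigenvalues of $\mathcal A^n$ is a nonzero eigenvalue of $\mathcal A_0$.*

*Proof.* (i) Let $P$ be the Riesz projector of $\mathcal A_{\delta_*}$ for $D$. Choose $\tau>0$ so large that $\mathcal A_{\delta_*}-\tau P$ has no spectrum in $\overline D$. Let $R_n(\lambda)$ be the solution operator of Lemma 3.1 with $W=\tau P$. By that lemma, it is holomorphic near $\overline D$ for large $n$.

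By the Weinstein–Aronszajn formula [9, Theorem IV.6.2], the eigenvalues of $\mathcal A^n$ in $D$, with their algebraic multiplicities, are the zeros of
$$\det\big(I-\tau PR_n(\lambda)|_{\operatorname{ran}P}\big).$$
The weak convergence in Lemma 3.1 holds along every sequence $\lambda_n\to\lambda$. Hence these determinants converge uniformly on $\overline D$ to the corresponding one for $\mathcal A_{\delta_*}$. Rouché's theorem gives the claim.

(ii) Let $\lambda_n\to\lambda$, with eigenfunctions satisfying $\|z_n\|_{\mathcal H}=1$. Now the expression in (3.2) is exactly zero. Its imaginary part gives
$$(\rho u_n,u_n)_\Omega=(p_n/\kappa,p_n)+a(\xi_n,\xi_n)=\tfrac12,$$
and its real part bounds $\delta_n^2b(u_n,u_n)$. Since $u_n|_{\Omega_S}=\lambda_n\xi_n$, (2.1) and the inf-sup condition bound $\|z_n\|_{(\delta_n)}$.

As above, a weak limit $z$ solves the inviscid problem at $\lambda$, and $p_n\to p$ in $L^2$. Testing with $(E_n\xi_n,0,0)$ gives
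$$a(\xi_n,\xi_n)\to-\lambda(\rho u,E\xi)_\Omega+(p,\operatorname{div}E\xi)=a(\xi,\xi).$$
Hence $(p/\kappa,p)+a(\xi,\xi)=\frac12$, and $\lambda$ is an eigenvalue of $\mathcal A_0$.

Suppose that $\lambda=0$. Then $p$ is constant and $a(\xi,\xi)=(p,\operatorname{div}E\xi)$. Testing with $q=1$ and dividing by $\lambda_n$ gives $\int_{\Omega_F}p_n/\kappa=-\int_{\Omega_F}\operatorname{div}E\xi_n$. In the limit we obtain $a(\xi,\xi)=-(p/\kappa,p)$, a contradiction. ∎

For the rest of this section we assume (R1)–(R3). We fix an eigenvalue $i\omega$ of $\mathcal A_0$, with $\omega>0$ and eigenspace $\mathcal E_0$ of dimension $m$. We also fix a disc $D$ centered at $i\omega$ whose closure meets neither $\mathbb R$ nor the rest of the spectrum of $\mathcal A_0$. All estimates are uniform for $\lambda\in\partial D$.

Our next goal is to construct the boundary layers. Triangulate $\Sigma:=\bigcup_j\partial\Omega_j$ once and for all by $(d-1)$-simplices, called *faces*. Each face separates two of the sets $\Omega_1,\dots,\Omega_J$ and $\Omega_0:=\mathbb R^d\setminus\overline\Omega_F$. Let $\Sigma_0$ be the union of the relative boundaries of the faces. Put
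$$y:=\operatorname{dist}(\cdot,\Sigma),\qquad\nu:=\nabla y,\qquad\|f\|_\Sigma:=\sum_j\big\|f|_{\Omega_j}\big\|_{0,\partial\Omega_j}.$$
Integration along a direction transversal to $\partial\Omega_j$ in local Lipschitz charts gives
$$\|e^{-y/t}f\|_0\le C\big(t^{1/2}\|f\|_\Sigma+t\|f\|_{1,\mathrm{br}}\big),\qquad t>0.\tag{3.3}$$

Let $\sigma$ be a regularized distance to $\Sigma_0$, so that $\sigma\simeq\operatorname{dist}(\cdot,\Sigma_0)$ and $|\nabla^l\sigma|\le C\sigma^{1-l}$. For distinct faces $F,F'$ we have $\sigma\le C(\operatorname{dist}(\cdot,F)+\operatorname{dist}(\cdot,F'))$ on $\Omega$. Hence there is $c_0>0$ such that, where $0<y<2c_0\sigma$, the nearest face is unique and $\nu$ is locally constant. Let $\zeta$ be a smooth function of $y/\sigma$, equal to $1$ for $y\le c_0\sigma/2$ and to $0$ for $y\ge c_0\sigma$. In each $\Omega_j$ it satisfies $|\nabla^l\zeta|\le C\sigma^{-l}$.

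Let $\mathcal G$ be the space of $g\in H_0(\operatorname{div};\Omega_F)$ with
$$\|g\|_{\mathcal G}:=\|g\|_{s,\mathrm{br}}+\|\operatorname{div}g\|_0<\infty.$$
For such $g$, let $g_j\in H^s(\mathbb R^d)$ be a bounded linear extension of $g|_{\Omega_j}$, and let $g_0:=0$. For $0<\ell\le1$, obtain $g_j^\ell$ by mollifying $g_j$ at scale $\ell$ and multiplying by a fixed smooth function of $\sigma/\ell$. This function equals $0$ for $\sigma\le\ell$ and $1$ for $\sigma\ge2\ell$. Put $g_j^0:=g_j$.

Let $Z_j:=\sqrt{\rho_j\mu_j}$ for $j\ge1$, and $Z_0:=\infty$. At a point of $\Omega_j$ whose nearest face separates $\Omega_j$ from $\Omega_i$, set
$$g^\ell:=g_j^\ell,\qquad A^\ell:=\zeta\,\frac{Z_i}{Z_i+Z_j}\,(g_i^\ell-g_j^\ell),$$
where the quotient equals $1$ if $i=0$.

For $\ell>0$ these fields vanish near $\Sigma_0$, and $g^\ell+A^\ell\in H^1_0(\Omega_F)$. On a face between two fluids,
$$Z_iA^\ell|_{\Omega_i}+Z_jA^\ell|_{\Omega_j}=0.\tag{3.4}$$
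Also, $A^0\cdot\nu=0$ on $\Sigma$, because $g\in H_0(\operatorname{div};\Omega_F)$.

**Lemma 3.2.** *If $\|g\|_{\mathcal G}\le1$, both $G^\ell=g^\ell$ and $G^\ell=A^\ell$ satisfy*
$$\|G^\ell-G^0\|_0+\ell^{1/2}\|G^\ell-G^0\|_\Sigma+\ell\|G^\ell\|_{1,\mathrm{br}}+\ell^2\|G^\ell\|_{2,\mathrm{br}}\le C\ell^s .$$

*Proof.* The set $\Sigma_0$ lies in finitely many affine subspaces of codimension two, and $s<1$. The fractional Hardy inequality therefore gives $\|\sigma^{-s}f\|_{0,\mathbb R^d}\le C\|f\|_{s,\mathbb R^d}$. We apply it to the mollified functions. With the usual mollifier estimates and $\sigma\ge\ell$ on the support of $g_j^\ell$, we obtain
$$\|g_j^\ell-g_j\|_{0,\mathbb R^d}\le C\ell^s,\qquad\|\sigma^{l'-l}\nabla^{l'}g_j^\ell\|_{0,\mathbb R^d}\le C\ell^{s-l}\quad(0\le l'\le l,\ l=1,2).$$
Leibniz's rule gives the volume estimates. The multiplicative trace inequality gives $\|g_j^\ell-g_j^{\ell/2}\|_{0,\Sigma}\le C\ell^r$. By interpolation, $g^\ell_j\to g_j$ in $H^t$ for $\frac12<t<s$, so dyadic summation gives the trace estimate. ∎

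Let $k:=\sqrt{\lambda\rho/\mu}$, with the principal root. Then $\operatorname{Re}k$ is positive and bounded away from zero on $\partial D$. We define
$$\Psi:=e^{-ky/\delta},\qquad\mathcal Lg:=g^\delta+\Psi A^\delta\in H^1_0(\Omega_F).$$
Let $[g]$ denote the jump $g_j-g_i$ across a face. Let $Z:=Z_iZ_j/(Z_i+Z_j)$ on that face, so that $Z=Z_j$ on $\partial\Omega_F$.

**Lemma 3.3.** *Let $\|g\|_{\mathcal G},\|g'\|_{\mathcal G}\le1$, $L:=\mathcal Lg$ and $L':=\mathcal Lg'$. Then*
$$\|L-g\|_0+\delta\|L\|_1+\delta\|\operatorname{div}L\|_r\le C\delta^{1/2},\qquad|(\operatorname{div}(L-g),q)|\le C\delta^s\|q\|_{(\delta)}.\tag{3.5}$$
*There are $f_0,f_1,f_2$ such that, for all $v\in H^1(\Omega_F)^d$,*
$$\lambda(\rho(L-g),v)+\delta^2b(L,v)=(f_0,v)+\delta(f_1,\nabla v)+\delta(f_2,v)_{\partial\Omega_F},\tag{3.6}$$
*with $\|f_0\|_0+\|f_1\|_0\le C\delta^s$, $\|f_1\|_r\le C\delta^{1/2}$ and $\|f_2\|_{0,\partial\Omega_F}\le C$. Finally,*
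$$\lambda(\rho(L-g),L'-g')+\delta^2b(L,L')=\delta\sqrt\lambda\int_\Sigma Z\,[g]\cdot\overline{[g']}+O(\delta^{1+r}).\tag{3.7}$$

*Proof.* Write $A:=A^\delta$, $A_\nu:=A\cdot\nu$ and $A_\tau:=A-A_\nu\nu$. Lemma 3.2 gives $\|A\|_\Sigma\le C$ and $\|A_\nu\|_\Sigma\le C\delta^r$. Hence, by (3.3),
$$\|\Psi A\|_0\le C\delta^{1/2},\qquad\|\Psi A_\nu\|_0\le C\delta^s.\tag{3.8}$$
In each $\Omega_j$,
$$\nabla L=\nabla g^\delta+\Psi\nabla A-(k/\delta)\Psi A\otimes\nu.\tag{3.9}$$
Taking the trace of (3.9) gives $\|\operatorname{div}L\|_0+\delta\|\operatorname{div}L\|_{1,\mathrm{br}}\le C\delta^{s-1}$. The first estimate in (3.5) follows, using interpolation for its last term. The second follows for the part $q_2$ of $q$.

For the part $q_1\in H^1(\Omega_F)$, consider the antisymmetric tensor
$$Y:=(\delta/k)(1-\Psi)(A\otimes\nu-\nu\otimes A).$$
It belongs to $H^1_0(\Omega_j)$ for each $j$, so $(\operatorname{div}Y,\nabla q_1)=0$. Moreover, $\operatorname{div}Y=\Psi A_\tau+O(\delta|\nabla A|)$, so $\|L-g-\operatorname{div}Y\|_0\le C\delta^s$. Since $L-g\in H_0(\operatorname{div};\Omega_F)$, this completes the proof of (3.5).

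Next, put
$$f_1:=\delta\mathsf M(\nabla g^\delta+\Psi\nabla A)-k\Psi A_\nu\mathsf M(\nu\otimes\nu).$$
Then $\|f_1\|_0+\delta\|f_1\|_{1,\mathrm{br}}\le C\delta^s$, which gives both bounds for $f_1$. By (3.9),
$$\delta^2b(L,v)=\delta(f_1,\nabla v)-\delta(k\Psi\mathsf M(A_\tau\otimes\nu),\nabla v).$$
Integrate the last term by parts in each $\Omega_j$, using $\mathsf M(A_\tau\otimes\nu)\nu=\mu A_\tau$ and $\mu k^2=\lambda\rho$. The boundary terms are $\delta\sqrt\lambda Z_j(A_\tau,v)_{\partial\Omega_j}$. By (3.4), they cancel between fluids. We obtain (3.6) with
$$f_2:=\sqrt\lambda ZA_\tau,\qquad f_0:=\lambda\rho(g^\delta-g+\Psi A_\nu\nu)+\delta k\Psi\operatorname{div}\mathsf M(A_\tau\otimes\nu).$$

Finally, by (3.8) and (3.9), the left side of (3.7) equals
$$\sum_j\mu_j(k_j^2+|k_j|^2)\int_{\Omega_j}|\Psi|^2A\cdot\overline{A'}+O(\delta^{1+r}).$$
The divergence theorem applied to $|\Psi|^2(A\cdot\overline{A'})\nu$ gives
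$$\int_{\Omega_j}|\Psi|^2A\cdot\overline{A'}=\frac{\delta}{k_j+\bar k_j}\int_{\partial\Omega_j}A\cdot\overline{A'}+O(\delta^{1+r}).$$
Now use $\mu_jk_j=\sqrt\lambda Z_j$, replace the amplitudes by their limits $A^0$ by Lemma 3.2, and add the two sides of each face. ∎

Let $\phi=(u_0,p_0,\xi_0)\in\mathcal E_0$ have unit norm. In the fluid, $i\omega\rho u_0=-\nabla p_0$ and $\operatorname{div}u_0=-i\omega p_0/\kappa$. Testing with $Ev$ and applying (R3) gives $\xi_0\in H^{1+r}(\Omega_S)$. Thus $w_0:=Eu_0\in H^{1+r}(\Omega)$. By (R1),
$$g:=u_0-w_0\in\mathcal G,\qquad\operatorname{div}g\in H^r(\Omega_F),\qquad\|\nabla p_0\|_{s,\mathrm{br}}\le C.$$
The jump $[g]=[u_0]$ is the slip of the inviscid mode along the walls and interfaces.

For $\lambda\in\partial D$ and small $\delta$, let $z=z(\lambda)=(u,p,\xi)\in\mathcal X$ solve
$$\mathcal B_\lambda(z,z')=(\lambda-i\omega)(\phi,z')_{\mathcal H}\qquad\forall z'\in\mathcal X.\tag{3.10}$$
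We compare it with $\hat z:=(w_0+L,p_0,\xi_0)$, where $L:=\mathcal Lg$ is extended by zero to the solid.

**Lemma 3.4.** *For small $\delta$, $\|z-\hat z\|_{(\delta)}\le C\delta^s$. Moreover,*
$$u=Eu+L+\tilde e,\qquad p=p_0+p_1+\delta^2p_2,$$
*where $\tilde e\in H^1_0(\Omega_F)$ and*
$$\begin{gathered}
\|\tilde e\|_{(\delta)}+\|p_1\|_1+\delta\|p_2\|_0\le C\delta^s,\qquad\|\tilde e\|_{1+r}+\|p_2\|_r\le C\delta^{-1/2},\\
\|u\|_{1+r,\Omega_S}+\|\xi\|_{1+r,\Omega_S}\le C .
\end{gathered}$$

*Proof.* The inviscid equations give
$$\mathcal B_\lambda(\hat z-z,z')=\lambda(\rho(L-g),v)+\delta^2b(L+w_0,v)+(\operatorname{div}(L-g),q).$$
By Lemma 3.3, this is bounded by $C\delta^s\|z'\|_{(\delta)}$. For the term with $f_2$, note that $\|v\|_{0,\partial\Omega_F}\le C\|v\|_{1,\Omega_S}$ for $v\in\mathcal V$. Lemma 3.1 with $W=0$ gives the first claim.

Put $e:=u-w_0-L$, $e_S:=e|_{\Omega_S}$ and $\tilde e:=e-Ee_S$. Split $p-p_0$ according to its norm, with $\int_{\Omega_F}p_2=0$. This gives the bounds of size $\delta^s$. We also have $\xi-\xi_0=e_S/\lambda$. Define
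$$\mathcal F(v):=-\lambda(\rho e,v)_\Omega+(p_1,\operatorname{div}v)-(f_0,v)-\delta(f_1,\nabla v)-\delta(f_2,v)_{\partial\Omega_F}-\delta^2b(w_0,v).$$
Then $(\tilde e,p_2,e_S)$ solves
$$\begin{aligned}
b(e,v)-(p_2,\operatorname{div}v)&=\delta^{-2}\mathcal F(v)&&\forall v\in H^1_0(\Omega_F),\\
\operatorname{div}e+\textstyle\int_{\Omega_F}p_2+\delta^2\lambda p_2/\kappa&=-\lambda p_1/\kappa-\operatorname{div}(L-g),\\
\lambda^{-1}a(e_S,\chi)+\delta^2[b(e,E\chi)-(p_2,\operatorname{div}E\chi)]&=\mathcal F(E\chi)&&\forall\chi\in\mathcal S .
\end{aligned}\tag{3.11}$$

We estimate the three right sides. The function $f:=-\lambda\rho e-\nabla p_1-f_0$ satisfies $\|f\|_0\le C\delta^s$, and the first equation gives $\|f\|_{-1}\le C\delta^{1+s}$. Hence $\|f\|_{r-1}\le C\delta^{3/2}$. Together with the bound for $\|f_1\|_r$, this shows that the first right side is $O(\delta^{-1/2})$ in $H^{r-1}$. The second is $O(\delta^{-1/2})$ in $H^r$, by (3.5). The third is bounded by $C\|\chi\|_{1-r,\Omega_S}$.

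Without the terms multiplied by $\delta^2$, the operator on the left of (3.11) is block triangular. It is invertible both in the energy spaces and, by (R2) and (R3), in the spaces with $r$ more derivatives. The omitted terms have norm $O(\delta^2)$ in both settings. For small $\delta$ the Neumann series therefore converges in both, and
$$\|\tilde e\|_{1+r}+\|p_2\|_r+\|e_S\|_{1+r,\Omega_S}\le C\delta^{-1/2}.$$
Inserting this in the third equation and using (R3) again gives $\|e_S\|_{1+r,\Omega_S}\le C$. ∎

We can now establish the damping law. Let $K_1,\dots,K_m\ge0$ be the eigenvalues, with respect to $(\cdot,\cdot)_{\mathcal H}$, of the Hermitian form
$$K(\phi,\phi'):=\int_\Sigma Z\,[u_0]\cdot\overline{[u_0']},\qquad\phi,\phi'\in\mathcal E_0 .$$

**Theorem 3.2.** *For small $\delta$, Problem 1 has exactly $m$ eigenvalues in $D$. They can be numbered so that*
$$\lambda_l=i\omega-(1+i)\,\delta\,\sqrt{\omega/2}\;K_l+O(\delta^{1+r}),\qquad l=1,\dots,m.$$

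*Proof.* The count follows from Theorem 3.1. Let $\phi'\in\mathcal E_0$ have unit norm, with associated $g'$, $L'$ and $\hat z'$. Test (3.10) with $\hat z'$. Use the inviscid equations for $\phi'$, tested with $z$, and the identity $\nabla p_0=-i\omega\rho u_0$. This gives
$$(\lambda-i\omega)(\phi-z,\phi')_{\mathcal H}=\lambda(\rho(u-u_0),L'-g')+\delta^2b(u,w_0'+L')-(p-p_0,\operatorname{div}(L'-g')).$$
By (3.5) and Lemma 3.4, the last term is $O(\delta^{2s})$. The first two equal the left side of (3.7) up to $O(\delta^{1+r})$.

Let $\phi_1,\dots,\phi_m$ be an orthonormal basis of $\mathcal E_0$, and let $\mathsf K$ be the matrix of $K$. We have shown that the matrix $\mathsf F_{jl}(\lambda):=((\lambda-\mathcal A_\delta)^{-1}\phi_l,\phi_j)_{\mathcal H}$ satisfies
$$\mathsf F(\lambda)=\frac{I}{\lambda-i\omega}-\frac{\delta\sqrt\lambda\,\mathsf K}{(\lambda-i\omega)^2}+O(\delta^{1+r}),\qquad\lambda\in\partial D.$$
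Let $P_\delta$ be the Riesz projector for $D$, with range $\mathcal E$. The matrix with entries $(P_\delta\phi_l,\phi_j)_{\mathcal H}$ is
$$\mathsf G:=\frac1{2\pi i}\oint_{\partial D}\mathsf F\,d\lambda=I+O(\delta).$$
Hence the $P_\delta\phi_l$ form a basis of $\mathcal E$. In this basis, $\mathcal A_\delta$ has the matrix
$$\mathsf A=i\omega I+\mathsf G^{-1}\frac1{2\pi i}\oint_{\partial D}(\lambda-i\omega)\mathsf F\,d\lambda=i\omega I-\delta\sqrt{i\omega}\,\mathsf K+O(\delta^{1+r}).\tag{3.12}$$
Since $\mathsf K$ is Hermitian, the Bauer–Fike theorem and continuity of the eigenvalues give the result. ∎

**Remark 3.1.** The form $K$ is positive definite if some fluid touches $\Gamma_D$ along two nonparallel faces. In particular, this holds for one fluid in any rigid cavity.

Indeed, if $K(\phi,\phi)=0$, then $\nabla p_0=0$ on both faces. By uniqueness for the Cauchy problem, $p_0$ is, in that fluid, a multiple of a cosine of the coordinate normal to either face. So it vanishes there. Zero Cauchy data then propagate to the other fluids. Since $[u_0]=0$, they also propagate to the solid, and $\phi=0$.

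## 4. Spectral Approximation

Let $\{\mathcal T_h\}$, $h\le1$, be a quasi-uniform family of shape-regular simplicial meshes compatible with the subdomains and with $\Gamma_D$. The meshes do not depend on $\delta$. Let $\mathcal Q_h$ be the space of continuous piecewise linear functions on $\Omega_F$. Let $\mathcal W_h$ consist of the piecewise linear vector fields that vanish in the solid and are continuous within each $\Omega_j$.

For an integer $N\ge1$, put $\vartheta(t):=\max\{1-t/N,0\}$. The velocity space $\mathcal V_h\subset\mathcal V$ consists of the fields
$$v_h+b_h+\sum_{l=1}^N\big(1-\vartheta(y/\delta)^l\big)w_h^l,\qquad w_h^l\in\mathcal W_h,\tag{4.1}$$
where $v_h\in\mathcal V$ is continuous and piecewise linear, and $b_h$ is a combination of the MINI bubbles of the fluid elements. We set
$$\mathcal S_h:=\mathcal V_h|_{\Omega_S},\qquad\mathcal V_h^0:=\mathcal V_h\cap H^1_0(\Omega_F),\qquad\mathcal X_h:=\mathcal V_h\times\mathcal Q_h\times\mathcal S_h .$$

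**Problem 2.** *Find $\lambda_h\in\mathbb C$ and $0\ne z_h\in\mathcal X_h$ such that $\mathcal B_{\lambda_h}(z_h,z')=0$ for all $z'\in\mathcal X_h$.*

Define $E_h$ on $\mathcal S_h$ by applying the Scott–Zhang operator of $\Omega_F$ to $Ew$. This preserves the piecewise linear boundary values. Since $\mathcal V_h$ contains the MINI space, any sequence of these spaces with $h\to0$ is admissible. This yields the absence of spurious modes.

**Theorem 4.1.** *Let $\epsilon>0$. The following statements hold uniformly in $N$, without (R1)–(R3).*

*(i) For each compact $\mathcal K\subset\mathbb C\setminus\mathbb R$ there is $h_0>0$ with the following property. For all $h\le h_0$ and all $\delta\in(0,1]$, the eigenvalues of Problems 1 and 2 in $\mathcal K$ are covered by disjoint discs of radius at most $\epsilon$. Each disc contains equally many eigenvalues of the two problems, counted with algebraic multiplicity.*

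*(ii) For each $R>0$, if $\delta+h$ is small enough, every non-real discrete eigenvalue with $|\lambda_h|\le R$ lies within $\epsilon$ of a nonzero eigenvalue of $\mathcal A_0$.*

*Proof.* Suppose that (i) fails along a sequence with $h_n\to0$ and $\delta_n\to\delta_*$. Surround the finitely many eigenvalues of $\mathcal A_{\delta_*}$ in $\mathcal K$ by small disjoint discs. Cover the rest of $\mathcal K$ by finitely many discs whose closures avoid the real axis and the spectrum of $\mathcal A_{\delta_*}$. Theorem 3.1(i), applied to both $\mathcal X$ and $\mathcal X_{h_n}$, gives a contradiction. Part (ii) follows from Theorem 3.1(ii) in the same way. ∎

We turn to error estimates, under (R1)–(R3) and with $\omega$ and $D$ as before. We first approximate the layer profile.

**Lemma 4.1.** *There is $\gamma>0$ with the following property. For each $N$ and each value $k$ arising from $\lambda\in\partial D$, there is $\psi=\sum_{l=1}^Nc_l\vartheta^l$ with $\psi(0)=1$ and*
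$$|e^{-kt}-\psi(t)|+|(e^{-kt}-\psi(t))'|\le Ce^{-\gamma N}e^{-\gamma t}\qquad\text{for a.e. }t>0.$$

*Proof.* On the Bernstein ellipse $t=\frac N2(1+\cos(\theta+i\alpha))$, with $0<\alpha\le1$,
$$\operatorname{Re}(kt)\ge\tfrac N2\Big(\operatorname{Re}k-\sqrt{(\operatorname{Re}k)^2+|k|^2\sinh^2\alpha}\Big)\ge-CN\alpha^2 .$$
Fix $\alpha$ so small that $C\alpha^2\le\alpha/2$. The Chebyshev truncation of degree $N$ then approximates $e^{-kt}$ and its derivative on $[0,N]$ with an error exponentially small in $N$. Add an exponentially small affine function to obtain the values $1$ at $t=0$ and $0$ at $t=N$. Extend by zero and decrease $\gamma$ if necessary. ∎

From now on,
$$\eta:=h^r+e^{-\gamma N},\qquad\ell:=\max\{h,\delta\},\qquad\Omega_*:=\{x\in\Omega_F:y(x)<N\delta\}.$$
The strip $\Omega_*$ lies in a fixed number of slabs of width $2N\delta$. Integrating the scaled trace inequality over parallel sections of a fluid element $T$ gives
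$$\|f\|_{0,T\cap\Omega_*}^2\le C\frac{N\delta}h\big(\|f\|_{0,T}^2+h^{2s}|f|_{s,T}^2\big).\tag{4.2}$$
For polynomials of fixed degree, the last term can be omitted.

Besides the global norms, we need the following quantities adapted to the strip:
$$|v|_*:=\|v\|_{0,\Omega_*}+\delta\|\nabla v\|_0,\qquad|q|_*:=\sup_v\frac{|(q,\operatorname{div}v)|}{\|v\|_{(\delta)}}.$$
The supremum is over $v\in H^1_0(\Omega_F)$ vanishing outside $\Omega_*$. Both are bounded by $C\|\cdot\|_{(\delta)}$, and $|q|_*\le\|\nabla q\|_{0,\Omega_*}$ for $q\in H^1(\Omega_F)$.

**Lemma 4.2.** *Let $(v,q)$ be one of the following pairs:*

- *(a) $(\mathcal Lg,0)$, with $\|g\|_{\mathcal G}\le1$;*
- *(b) $(0,\varphi)$, with $\varphi\in H^1(\Omega_F)$ and $\|\nabla\varphi\|_{s,\mathrm{br}}\le1$;*
- *(c) $(\tilde e,p_1+\delta^2p_2)$, as in Lemma 3.4.*

*Then there is $(v_h,q_h)\in\mathcal V_h^0\times\mathcal Q_h$ such that*
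$$\|v-v_h\|_{(\delta)}+\|q-q_h\|_{(\delta)}\le C\ell^{1/2}\eta,\qquad|v-v_h|_*+|q-q_h|_*\le CN\delta^{1/2}\eta.\tag{4.3}$$

*Proof.* Let $I_h$ be nodal interpolation in each $\Omega_j$.

(a) In each fluid take $\psi$ from Lemma 4.1, and set
$$v_h:=I_h(g^\ell+A^\ell)-(1-\psi(y/\delta))I_hA^\ell.$$
This belongs to $\mathcal V_h^0$, because $1-\psi=\sum_lc_l(1-\vartheta^l)$. With $G_1:=g^\delta-I_hg^\ell$ and $G_2:=A^\delta-I_hA^\ell$,
$$v-v_h=G_1+\Psi G_2+(\Psi-\psi(y/\delta))I_hA^\ell .$$
Both $G=G_1$ and $G=G_2$ satisfy
$$\|G\|_0\le C\ell^{1/2}h^r,\qquad\|G\|_\Sigma\le Ch^r,\qquad\delta\|G\|_{1,\mathrm{br}}\le C\delta^{1/2}h^r .$$
For $\delta\ge h$, these are interpolation estimates, since the broken $H^2$ norms are $O(\delta^{s-2})$. For $\delta<h$, use also Lemma 3.2 at the two scales $\delta$ and $h$.

By (3.3), $\|G_1\|_{0,\Omega_*}\le CN\delta^{1/2}h^r$ and $\|\Psi G_2\|_0\le C\delta^{1/2}h^r$. These bounds control the first two terms. Finally, $\|I_hA^\ell\|_\Sigma\le C$ and $\|I_hA^\ell\|_{1,\mathrm{br}}\le C\ell^{s-1}$. By Lemma 4.1 and (3.3), the third term contributes at most $C\delta^{1/2}e^{-\gamma N}$ to both estimates.

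(b) Take $q_h:=I_h\varphi$. Then $\|\varphi-q_h\|_1\le Ch^s$, and (4.2) gives $\|\nabla(\varphi-q_h)\|_{0,\Omega_*}\le C(N\delta)^{1/2}h^r$.

(c) If $\delta<h$, take $(v_h,q_h)=0$. The error is at most $C\delta^s\le C\delta^{1/2}h^r$. If $\delta\ge h$, take the Scott–Zhang interpolant of $v$ and the $L^2$ projection of $q$. By Lemma 3.4,
$$\begin{aligned}
\|v-v_h\|_{(\delta)}&\le C\delta h^r\|\tilde e\|_{1+r}\le C\delta^{1/2}h^r,\\
\|q-q_h\|_{(\delta)}&\le C\delta^{-1}\big(h\|p_1\|_1+\delta^2h^r\|p_2\|_r\big)\le C\delta^{1/2}h^r .
\end{aligned}$$
∎

For small $\delta$ and $h$, let $z_h=(u_h,p_h,\xi_h)\in\mathcal X_h$ be the Galerkin approximation of the solution $z$ of (3.10).

**Lemma 4.3.** *We have $\|z-z_h\|_{(\delta)}\le C\eta$. If there is no solid, $\|z-z_h\|_{(\delta)}\le C\ell^{1/2}\eta$.*

*Proof.* By Lemma 3.1, $z_h$ is quasi-optimal, uniformly in $\delta$, $h$ and $N$. By Lemma 3.4, $u|_{\Omega_S}$ and $\xi$ are approximated in $\mathcal S_h$ with error $Ch^r$. Moreover,
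$$\|Eu-E_hw_h\|_{1,\Omega}\le C\big(h^r+\|u-w_h\|_{1,\Omega_S}\big)\qquad\forall w_h\in\mathcal S_h.\tag{4.4}$$
Lemma 4.2 applies to $u-Eu=L+\tilde e$ and to $p$. ∎

Lemma 4.3 is not enough for the decay rates. The quantity $\delta\|\nabla u\|_0$ is only of order $\delta^{1/2}$, which may be much smaller than $\eta$. The next estimate supplies the missing factor.

**Lemma 4.4.** *We have $\delta\|\nabla(u-u_h)\|_0\le CN\delta^{1/2}\eta$.*

*Proof.* We first remove the effect of the errors in the solid and in the compressibility term. Put $w:=Eu-E_hu_h$ in $\Omega_F$. By (4.4) and Lemma 4.3, $\|w\|_1\le C\eta$.

Let $\varphi\in H^1(\Omega_F)$ solve the Neumann problem
$$g':=-(\lambda\rho)^{-1}\nabla\varphi-w\in H_0(\operatorname{div};\Omega_F),\qquad\operatorname{div}(g'+w)=-\lambda(p-p_h)/\kappa.$$
Its compatibility condition is Galerkin orthogonality with $q=1$, since $u-u_h-w\in H^1_0(\Omega_F)$. By (R1),
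$$\|g'\|_{\mathcal G}+\|\nabla\varphi\|_{s,\mathrm{br}}\le C\eta.$$
Define
$$\hat e:=u-u_h-w-\mathcal Lg'\in H^1_0(\Omega_F),\qquad\hat p:=p-p_h-\varphi.$$
By (3.5), $\delta\|\nabla(w+\mathcal Lg')\|_0\le C\delta^{1/2}\eta$. It therefore suffices to estimate $\delta\|\nabla\hat e\|_0$.

Let $b_\lambda(u,v):=\lambda(\rho u,v)+\delta^2b(u,v)$. Since $\partial D$ avoids the real axis, $\|v\|_{(\delta)}^2\le C|b_\lambda(v,v)|$ on $H^1_0(\Omega_F)$. For $(v,q)\in\mathcal V_h^0\times\mathcal Q_h$, Galerkin orthogonality gives
$$\begin{aligned}
b_\lambda(\hat e,v)-(\hat p,\operatorname{div}v)&=-\lambda(\rho(\mathcal Lg'-g'),v)-\delta^2b(\mathcal Lg'+w,v),\\
(\operatorname{div}\hat e,q)&=-(\operatorname{div}(\mathcal Lg'-g'),q).
\end{aligned}\tag{4.5}$$
By Lemma 3.3, the right sides are bounded by $C\delta^s\eta\|v\|_{(\delta)}$ and $C\delta^s\eta\|q\|_{(\delta)}$, respectively.

The pair $(\hat e,\hat p)$ differs from $(L+\tilde e-\mathcal Lg',\,p-\varphi)$ by an element of $\mathcal V_h^0\times\mathcal Q_h$. By Lemma 4.2, it has an approximation $(\hat e_h,\hat p_h)$ satisfying (4.3). Brezzi's stability estimate for (4.5), with the discrete form of (2.4), yields
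$$\|\hat e_h\|_{(\delta)}+\inf_{c\in\mathbb C}\|\hat p_h-c\|_{(\delta)}\le C\ell^{1/2}\eta.\tag{4.6}$$
Let $c_1\in(0,1)$ be a small constant, fixed below. If $N\delta\ge c_1h$, then $\ell\le CN\delta$, and the result follows from (4.3) and (4.6).

Suppose now that $N\delta<c_1h$, so that $\ell=h$. The $L^2$ projection onto $\mathcal Q_h$ is $H^1$-stable. Together with the inverse inequality, this gives $\|\nabla q_h\|_0\le C\|q_h\|_{(\delta)}$ on $\mathcal Q_h$. Hence (4.2) and (4.6) imply
$$|\hat p_h|_*\le\|\nabla\hat p_h\|_{0,\Omega_*}\le C(N\delta)^{1/2}\eta .$$

By (4.1), outside $\Omega_*$ the field $\hat e_h$ equals $w_h+b_h$, with $w_h\in\mathcal W_h$ and $b_h$ a combination of bubbles. For $c_1$ small, (4.2) shows that at most half of the squared norm of $w_h+b_h$ on any element lies in $\Omega_*$. Consequently,
$$\|w_h\|_0+\|b_h\|_0\le C\|\hat e_h\|_0\le Ch^{1/2}\eta.$$
Set $e^\sharp:=(1-\vartheta(y/\delta))w_h+b_h\in\mathcal V_h^0$. By (4.2) and the inverse inequality,
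$$|e^\sharp|_*\le C\big((N\delta/h)^{1/2}+\delta/h\big)h^{1/2}\eta\le C(N\delta)^{1/2}\eta .$$

The field $v:=\hat e_h-e^\sharp\in\mathcal V_h^0$ vanishes outside $\Omega_*$. Use it as test function in the first equation of (4.5), writing $v=\hat e-(\hat e-\hat e_h)-e^\sharp$. We obtain
$$\|v\|_{(\delta)}\le C\big(\delta^s\eta+|\hat p-\hat p_h|_*+|\hat p_h|_*+|\hat e-\hat e_h|_*+|e^\sharp|_*\big)\le CN\delta^{1/2}\eta .$$
The triangle inequality gives $|\hat e|_*\le CN\delta^{1/2}\eta$. ∎

By Theorem 3.1, for small $\delta$ and $h$, each of Problems 1 and 2 has $m$ eigenvalues in $D$. Let $\widehat\lambda$ and $\widehat\lambda_h$ be their arithmetic means. For $m=1$ these are the eigenvalues themselves. Let $\mathcal E$ and $\mathcal E_h$ be the corresponding invariant subspaces, with the gap between them measured in $\|\cdot\|_{(\delta)}$. We can now prove the main result.

**Theorem 4.2.** *Assume (R1)–(R3). There are positive constants $\delta_0,h_0,N_0,C$ such that, for all $0<\delta\le\delta_0$, $h\le h_0$ and $N_0\le N\le h^{-r}$,*
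$$\operatorname{gap}(\mathcal E,\mathcal E_h)\le C\eta,\qquad|\widehat\lambda-\widehat\lambda_h|\le C\eta^2,\qquad|\operatorname{Re}\widehat\lambda-\operatorname{Re}\widehat\lambda_h|\le C\delta N\eta .$$
*If there is no solid, $\eta$ can be replaced by $\max\{h,\delta\}^{1/2}\eta$ in the first two estimates.*

*In particular, for $N=\lceil\gamma^{-1}|\log h|\rceil$ we have $\eta\le2h^r$. If, moreover, the form $K$ is not identically zero, then*
$$\sup_{0<\delta\le\delta_0}\frac{|\operatorname{Re}\widehat\lambda-\operatorname{Re}\widehat\lambda_h|}{|\operatorname{Re}\widehat\lambda|}\le Ch^r|\log h| .$$

*Proof.* Let $P_{\delta h}$ be the discrete Riesz projector composed with the $\mathcal H$-orthogonal projection onto $\mathcal X_h$. Then
$$P_\delta\phi=\frac1{2\pi i}\oint_{\partial D}\frac{z(\lambda)}{\lambda-i\omega}\,d\lambda,\qquad P_{\delta h}\phi=\frac1{2\pi i}\oint_{\partial D}\frac{z_h(\lambda)}{\lambda-i\omega}\,d\lambda .$$
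Let $u_l$ and $u_{lh}$ be the velocities of $P_\delta\phi_l$ and $P_{\delta h}\phi_l$. Lemmas 3.3, 3.4, 4.3 and 4.4 give
$$\begin{aligned}
\|P_\delta\phi_l-\phi_l\|_{\mathcal H}+\delta\|\nabla u_l\|_0&\le C\delta^{1/2},\\
\|P_\delta\phi_l-P_{\delta h}\phi_l\|_{(\delta)}&\le C\eta,\\
\delta\|\nabla(u_l-u_{lh})\|_0&\le CN\delta^{1/2}\eta .
\end{aligned}\tag{4.7}$$
Thus both families are bases, with Gram matrices $\mathsf H,\mathsf H_h$ in $\mathcal H$ close to the identity. The gap estimate follows.

For the double order we use the standard duality argument. Put $\mathcal J(u,p,\xi):=(\bar u,-\bar p,-\bar\xi)$. This involution preserves $\mathcal E_0$ and $\mathcal X_h$. The bilinear forms $(z,\mathcal Jz')_{\mathcal H}$ and $\mathcal B_\lambda(z,\mathcal Jz')$ are symmetric. If $z',z_h'$ are the exact and discrete solutions of (3.10) for $\phi'\in\mathcal E_0$, Galerkin orthogonality gives
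$$(\lambda-i\omega)(z-z_h,\mathcal J\phi')_{\mathcal H}=\mathcal B_\lambda\big(z-z_h,\mathcal J(z'-z_h')\big)=O(\eta^2).$$
Hence the discrete counterpart of $\mathsf F$ differs from $\mathsf F$ by $O(\eta^2)$ on $\partial D$. The first equality in (3.12) also holds for the discrete problem, so $\mathsf A-\mathsf A_h=O(\eta^2)$. Taking traces proves the second estimate. Without a solid, use the sharper bound of Lemma 4.3 in both arguments.

Finally, let $\mathsf B_{jl}:=\delta^2b(u_l,u_j)$, and define $\mathsf B_h$ similarly. Summing (2.2) and its discrete analogue over orthonormal bases of $\mathcal E$ and $\mathcal E_h$ gives
$$m\operatorname{Re}\widehat\lambda=-\operatorname{tr}(\mathsf H^{-1}\mathsf B),\qquad m\operatorname{Re}\widehat\lambda_h=-\operatorname{tr}(\mathsf H_h^{-1}\mathsf B_h).$$
The condition $N\le h^{-r}$ implies $N\eta\le C$. By (4.7),
$$\mathsf B=O(\delta),\qquad\mathsf H-\mathsf H_h=O(\eta),\qquad\mathsf B-\mathsf B_h=O(\delta N\eta).$$
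This proves the third estimate. If $K\ne0$, Theorem 3.2 gives $|\operatorname{Re}\widehat\lambda|\ge\delta/C$ for small $\delta$, and the relative estimate follows. ∎

**Remark 4.1.** Theorem 4.1 remains true, with the same proof, without enrichment. The relative estimate does not. On any fixed finite-dimensional subspace of $\mathcal X$, (2.2) gives $\operatorname{Re}\lambda_h=O(\delta^2)$. When $K\neq0$, the relative error in the decay rate therefore tends to one as $\delta\to0$. We do not claim that the exponent in our relative estimate is sharp.

## 5. Matrix form and an example

In a real basis of $\mathcal X_h$, Problem 2 reads
$$-\mathbf B\vec z_h=\lambda_h\mathbf M\vec z_h.$$
Here $\mathbf B$ is the matrix of $\mathcal B_0$ and $\mathbf M$ is the symmetric positive definite matrix of $(\cdot,\cdot)_{\mathcal H}$. The space does not depend on $\lambda$, so this is a standard generalized eigenvalue problem. The generators in (4.1) may be linearly dependent and must be reduced to a basis.

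Only nodes of elements meeting $\Omega_*$ contribute new functions. When $N\delta\le h$, the enrichment adds $O(Nh^{1-d})$ unknowns to the $O(h^{-d})$ unknowns of the MINI method. In all regimes the total is $O(Nh^{-d})$. We have not carried out numerical experiments, and we do not analyze the conditioning of the basis.

To illustrate the size of the effect, consider one fluid in the rigid rectangle $(0,A)\times(0,B)$, with $A<B$ and sound speed $c=\sqrt{\kappa/\rho}$. The lowest inviscid mode is simple, with pressure proportional to $\cos(\pi x_2/B)$ and $\omega=\pi c/B$. It slips along the two long sides, and $K_1=\sqrt{\mu/\rho}/A$. In terms of the kinematic viscosity $\nu_0:=\delta^2\mu/\rho$, Theorem 3.2 gives
$$\operatorname{Re}\lambda=-\frac1A\sqrt{\frac{\nu_0\omega}2}+O(\delta^{1+r})\qquad\text{for every }r<\tfrac12 .$$
For $\beta=0$, the irrotational model gives $\operatorname{Re}\lambda=-\nu_0\omega^2/c^2$ [12, Remark 2.1].

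Take $A=1$ m, $B=2$ m and air, with $c=340$ m/s and $\nu_0=1.5\times10^{-5}$ m²/s. The leading term of the first decay rate is $6.3\times10^{-2}$ s⁻¹, whereas the second rate is $3.7\times10^{-5}$ s⁻¹. The layer responsible for the difference is about $0.24$ mm thick. By Theorem 4.2, the mesh size needed for a given relative accuracy in the decay rate does not depend on this thickness.
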